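\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Approximations to values of Bell polynomials]{Rational approximations of exponent one to values of Bell polynomials in Euler's constant and zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\varepsilon>0$ we construct explicit simultaneous approximations $p_\mu/q$, with error less than $q^{-1+\varepsilon}$, to any finite number of the Bell polynomial values $Y_\mu(\gamma,(2a-1)\zeta(2),2!\zeta(3),\ldots)$, and we find the asymptotics of the errors. The approximations are generated by linear recurrences of size $(\log\log q)^{O(1)}$. The earlier construction of Kh.~and T.~Hessami Pilehrood covers $\mu<a$ and has an error bound of the form $q^{-o(1)}$.
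\end{abstract}

\maketitle

\section{Introduction}

The first approximations of Ap\'ery's type to Euler's constant $\gamma$ were found in 2007 by Aptekarev and his collaborators \cite{ap}. They have denominators of factorial size and errors of order $e^{-2\sqrt{2n}}$. In 2009, Rivoal \cite{ri} reduced the error to $e^{-(9/2+o(1))n^{2/3}}$ and also approximated $\gamma$ and $\zeta(2)-\gamma^2$ simultaneously.

Kh.~and T.~Hessami Pilehrood \cite{he} treated a whole family of constants. Recall that the Bell polynomials $Y_\mu$ are given by
$$
\exp\Bigl(\sum_{m\ge1}x_m\frac{t^m}{m!}\Bigr)=\sum_{\mu\ge0}Y_\mu(x_1,\ldots,x_\mu)\frac{t^\mu}{\mu!}.
$$
For non-negative integers $a\ne b$ put
$$
\alpha_\mu=Y_\mu\bigl((a-b)\gamma,\ 1!(a+b)\zeta(2),\ \ldots,\ (\mu-1)!(a+(-1)^\mu b)\zeta(\mu)\bigr).
$$
Since $\log\Gamma(1-t)=\gamma t+\sum_{m\ge2}\zeta(m)t^m/m$, we have
\begin{equation}\label{gen}
\sum_{\mu\ge0}\alpha_\mu\frac{t^\mu}{\mu!}=\Gamma(1-t)^a\,\Gamma(1+t)^b.
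\end{equation}
Theorem 1 of \cite{he} concerns $b=a-1$ and $1\le\mu\le a-1$. Starting from the sums $\sum_k\binom nk^ak!$, it produces integers $P_{n,\mu}$, $Q_n$ with
\begin{equation}\label{old}
\Bigl|\alpha_\mu-\frac{P_{n,\mu}}{Q_n}\Bigr|\le e^{-a(1-\cos(2\pi/a)+o(1))\,n^{1-1/a}},\qquad Q_n=n!^{\,1+o(1)}.
\end{equation}

Later, Van Assche and Wolfs \cite{vw} obtained from multiple orthogonal polynomials approximations to $\gamma$ with error at most $e^{-(4+o(1))n^{3/4}}$ and denominators $n!^{1+o(1)}$. Kalisch et al.\ \cite{ka} recently found infinitely many third-order recurrences for $\gamma$. Geometric convergence to $\gamma$ is provided by the classical series of Sweeney \cite{sw} and of Brent and McMillan \cite{bm}, but there an accuracy of $e^{-n}$ comes with denominators of size $e^{cn\log n}$. Another geometrically convergent sequence is due to Adell and Lekuona \cite{al}.

The usual measure of quality of approximations $p_n/q_n\to\xi$ (see \cite{vw,es}) is the exponent
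$$
\theta=\liminf_{n\to\infty}\frac{-\log|\xi-p_n/q_n|}{\log q_n}.
$$
If $\theta>1$ and the errors do not vanish, then $\xi$ is irrational. The estimate (\ref{old}) gives no positive exponent, and as far as we know neither does any of the other constructions above.

In this paper we reach the exponent $1$, for all $\mu$ at once. Rounding gives this exponent for every real number, so we must say what structure is retained. We say that approximations with index $n$ come from a \emph{short recurrence} if they are obtained by running, for $O(n)$ steps, a linear recurrence with polynomial coefficients whose coefficients and initial values occupy $(\log n)^{O(1)}$ binary digits in all. The recurrence may depend on $n$. This class contains the sums of \cite{he} and the truncated series of \cite{sw,bm}. It is very restrictive: for each $n$ it yields only $\exp((\log n)^{O(1)})$ fractions, so the real numbers it approximates at a geometric rate form a set of Hausdorff dimension zero.

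Let $D_m$ be the least common multiple of $1,\ldots,m$. Our main result is the following.

\begin{theorem}\label{t1}
Let $a\ne b$ be non-negative integers and let $h\ge\max(6,a+b+1)$ be an integer. Let $n$ run through the positive multiples of the integer $M=M(h)$ in {\rm(\ref{par})}, and put
$$
N=\lceil(1+2/h)n/\log2\rceil,\qquad L=h^3\lceil\log n\rceil.
$$
With the function $G$ given by {\rm(\ref{G})}, write
$$
F(t,z):=G(-t,z)^aG(t,z)^b=\sum_{\mu,k\ge0}f_{\mu,k}\frac{t^\mu}{\mu!}z^k,
$$
$$
q_n:=2^N\,\lfloor N/L\rfloor!\,D_{\lfloor N/h^3\rfloor+1}^{\,h},\qquad
p_{n,\mu}:=q_n\sum_{k=0}^N\frac{f_{\mu,k}}{2^k}.
$$
Then for $1\le\mu\le h-a-b$ the numbers $p_{n,\mu}$ are integers, and for large $n$
\begin{equation}\label{main}
\alpha_\mu-\frac{p_{n,\mu}}{q_n}=\bigl((-1)^\mu a+b\bigr)e^{-n}\log^\mu n\,\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr),
\end{equation}
\begin{equation}\label{size}
e^n\le q_n\le e^{(1+3/h)n}.
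\end{equation}
Moreover, these fractions $p_{n,\mu}/q_n$ are coordinates of the term $\mathbf y_N$ of a short recurrence
\begin{equation}\label{rec}
(k-A_0)\mathbf y_k=\sum_{i=1}^{\ell}(A_i+kB_i)\mathbf y_{k-i}\quad(k\ge1),\qquad \mathbf y_k=0\quad(k<0).
\end{equation}
Here $\ell=O(\log^3n)$, the vectors have dimension $O(\log^{a+b}n)$, the entries of $A_i$, $B_i$, $\mathbf y_0$ are rational numbers with $O(\log^3n)$ digits, and $k-A_0$ is invertible for all $k\ge1$.
\end{theorem}

Thus the convergence in (\ref{old}) becomes exponential, the denominators drop from factorial to exponential size, and the range of $\mu$ is no longer tied to $a$. Letting $h$ grow slowly gives a single sequence for all $\mu$.

\begin{corollary}\label{c1}
Let $a\ne b$ be non-negative integers. There is a sequence of simultaneous approximations $p_\mu/q$, with $q\to\infty$, coming from short recurrences and such that for every fixed $\mu\ge1$
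$$
\Bigl|\alpha_\mu-\frac{p_\mu}{q}\Bigr|=q^{-1+o(1)}.
$$
\end{corollary}

The construction also covers Rivoal's pair $\gamma$, $\zeta(2)-\gamma^2$.

\begin{corollary}\label{c2}
Let $\xi_1,\ldots,\xi_m\in\mathbb Q[\gamma,\zeta(2),\zeta(3),\ldots]$ and $\varepsilon>0$. There are simultaneous approximations $p_i/q$, coming from short recurrences and with $\log q\asymp n$, such that $|\xi_i-p_i/q|<q^{-1+\varepsilon}$ for $i=1,\ldots,m$.
\end{corollary}

We do not prove that $\gamma$ is irrational. By (\ref{main}), that would follow if $1+3/h$ in (\ref{size}) could be replaced by any constant less than $1$. Also, unlike the recurrences in \cite{he}, ours depends on $n$. Some such dependence appears to be unavoidable. Fischler and Rivoal \cite{fr} proved that if $\sum p_nz^n$ and $\sum q_nz^n$ are $G$-functions and $p_n/q_n$ converges, then the limit is a quotient of values of $G$-functions at algebraic points. This applies to integer sequences of at most exponential growth satisfying fixed recurrences with polynomial coefficients, and $\gamma$ is not expected to be such a quotient.

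\begin{example}
Take $a=3$, $b=2$, $h=300$. The numbers
$$
\gamma,\qquad \gamma^2+5\zeta(2),\qquad \gamma^3+15\gamma\zeta(2)+2\zeta(3)
$$
are approximated with errors asymptotic to $-e^{-n}\log n$, $5e^{-n}\log^2n$ and $-e^{-n}\log^3n$, and with exponent greater than $0.99$. For $a=0$, $b=1$ the theorem gives approximations to $\Gamma'(1),\Gamma''(1),\ldots$.
\end{example}

\begin{example}
The integer $M$ is far too large for computation, but the way in which the factorials disappear can be seen with small parameters. The product
$$
P(u,z)=(1-u)\prod_{i\ge1}\Bigl(\frac{(1-uz^i)^2}{1-2uz^i}\Bigr)^{2^{i-1}}
=(1-u)\prod_{i\ge1}\Bigl(1+\frac{u^2z^{2i}}{1-2uz^i}\Bigr)^{2^{i-1}}
$$
has integer Taylor coefficients, and at $z=1/2$ it telescopes to $e^{-u}$. Let $n=2^l$ and $P^{4n}=\sum c_{j,k}u^jz^k$. We have $\sum|c_{j,k}|(2/3)^{2j+k}\le e^{6n}$, because
$$
\log\frac{13}9+\frac8{81}\sum_{i\ge1}\frac{(8/9)^i}{1-\frac89(2/3)^i}<\frac32.
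$$
Since $\int_0^1(1-e^{-nv})\,dv/v=\gamma+\log n+O(e^{-n})$ and $e^6(3/4)^{25}<e^{-1}$, it follows that
$$
\gamma=-\sum_{\substack{j\ge1,\ k\ge0\\2j+k\le25n}}\frac{c_{j,k}}{j\,2^{2j+k}}-l\sum_{k=1}^{2n}\frac1{k2^k}+O(e^{-n}).
$$
The denominator divides $2^{25n}D_{\lfloor25n/2\rfloor}$, which is less than $e^{30n}$ for large $n$.
\end{example}

Several ingredients of the proof are classical. Truncating Euler's integral goes back to \cite{sw}. The product above is a deformation of the scaling and squaring method for the exponential, and we raise its order of contact in the manner of Richardson extrapolation. Splitting a path into short steps to gain radius of convergence is used in \cite{fr}. The differential system in Section 4 is of Lauricella's type.

\section{Analytical construction}

Implied constants may depend on $h$ but not on $n$. Put
\begin{equation}\label{par}
\begin{gathered}
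J=2h,\qquad C=J!,\qquad w=h^3,\qquad \eta=2^{-w},\\
S=w2^w,\qquad M=C\,2^{w(S+1)},\qquad r=2^{-1/h}.
\end{gathered}
\end{equation}
Since $h\ge6$, we have $4J\le2^h$, and
\begin{equation}\label{r}
r^w=2^{-h^2}\le\frac1{4J},\qquad r^J=\frac14,\qquad r^{wJ}=\eta^2,\qquad \frac1{1-r}\le J.
\end{equation}
The numbers $n_j=n(1-\eta)^j$, $0\le j\le S$, are integers divisible by $C/\eta$, and $n_S\le ne^{-w}\le\eta n$.

First we define a substitute for the exponential function:
$$
T(y)=\prod_{i=1}^J(1+iy)^{c_i},\qquad c_i=(-1)^{i-1}\binom Ji\frac Ci\in\mathbb Z,
$$
$$
R(u,z)=\biggl(\frac{e^{Cuz^L}}{T(uz^L)}\biggr)^{2^L}\prod_{i=1}^L\biggl(\frac{T(uz^i)^2}{T(2uz^i)}\biggr)^{2^{i-1}},\qquad E(u,z)=T(u)R(u,z).
$$
By (\ref{r}), these functions are holomorphic and non-zero for $|u|\le r^w$, $|z|\le r$.

Next we need substitutes for the constants $e^{-n_j}$ and $n_j^t$. If $x\in[0,1)$ has the binary expansion $\sum\epsilon_k2^{-k}$, taken finite when possible, write $[x](z)=\sum\epsilon_kz^k$. We apply this to two rational numbers only. The first is $\rho=T(-\eta)^{1/\eta^2}$, which does not depend on $n$; we check in Lemma \ref{l3} that $0<\rho<1$. The second is $\delta=1-n(1-\eta)^\sigma$, where $\sigma=O(\log n)$ is the least integer for which $\delta\ge0$. Then $\delta<\eta$, so $[\delta](z)$ is a polynomial of degree at most $w\sigma$ divisible by $z^w$. By (\ref{r}), $|[\delta](z)|\le1/4$ for $|z|\le r$. Set
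\begin{align*}
V(z)&=\bigl(1-2z+[\rho](z)\bigr)\,R(-z^w,z)^{1/\eta^2},\\
\Lambda_j(z)&=\log\bigl(1-[\delta](z)\bigr)+(j-\sigma)\log(1-z^w),
\end{align*}
with principal logarithms. Finally, define
\begin{align*}
I_j(t,z)&=\int_0^1E(vz^w,z)^{n_j/C}(1-vz^w)^t\,dv\qquad(0\le j<S),\\
I_S(t,z)&=\int_0^1E(-vz^w,z)^{n_S/(C\eta)}\,v^t\,dv,
\end{align*}
\begin{equation}\label{G}
G(t,z)=\sum_{j=0}^{S-1}\eta n_j\,e^{t\Lambda_j(z)}\,V(z)^{\eta n_j/C}I_j(t,z)+n_S\,e^{t\Lambda_S(z)}I_S(t,z).
\end{equation}
All the exponents of $E$ and $V$ here are positive integers, and $G$ is holomorphic near the set $|t|\le1/2$, $|z|\le r$.

\begin{lemma}\label{l1}
For $|t|\le1/2$ we have $G(t,1/2)=\int_0^ne^{-x}x^t\,dx$.
\end{lemma}

\begin{proof}
At $z=1/2$ the product over $i$ in $R$ telescopes to $T(u2^{-L})^{2^L}/T(u)$. Hence $E(u,1/2)=e^{Cu}$, and
$$
V(1/2)=E(-\eta,1/2)^{1/\eta^2}=e^{-C/\eta},\qquad \Lambda_j(1/2)=\log n_j.
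$$
For $j<S$, the $j$-th term of (\ref{G}) therefore becomes
$$
\eta n_j\int_0^1e^{-n_j(1-\eta v)}\bigl(n_j(1-\eta v)\bigr)^t\,dv=\int_{n_{j+1}}^{n_j}e^{-x}x^t\,dx.
$$
The last term becomes $n_S\int_0^1e^{-n_Sv}(n_Sv)^t\,dv=\int_0^{n_S}e^{-x}x^t\,dx$.
\end{proof}

Let $D=D_{\lfloor N/w\rfloor+1}$, and let $\mathcal R$ be the set of series $\sum d_kz^k\in\mathbb Q[[z]]$ such that $\lfloor k/L\rfloor!\,d_k\in\mathbb Z$ for all $k\le N$. It is a ring, because $\lfloor k/L\rfloor!\,\lfloor k'/L\rfloor!$ divides $\lfloor(k+k')/L\rfloor!$.

\begin{lemma}\label{l2}
For every $\nu\ge0$ we have $D^{\nu+1}\partial_t^\nu G(0,z)\in\mathcal R$. Consequently $p_{n,\mu}\in\mathbb Z$ for $\mu\le h-a-b$.
\end{lemma}

\begin{proof}
An integral power of $R$ or $E$ is the product of an element of $\mathbb Z[[u,z]]$ and of $\exp(\kappa uz^L)$ with $\kappa\in\mathbb Z$. So its coefficients as a series in $u$ lie in $\mathcal R$, and $V\in\mathcal R$. Also $D\Lambda_j\in\mathcal R$, since modulo $z^{N+1}$ only the first $\lfloor N/w\rfloor$ terms of each logarithmic series matter.

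Consider the ring of series $\sum_i\psi_i(z)v^i$ in which $\psi_i\in\mathcal R$ and $\psi_i$ vanishes to order at least $wi$ at $z=0$. It contains $D\log(1-vz^w)$ and the powers of $E(\pm vz^w,z)$. For any series in this ring and any $l\ge0$,
$$
D^{l+1}\int_0^1\sum_i\psi_i(z)v^i\log^lv\,dv=(-1)^l\,l!\sum_i\Bigl(\frac D{i+1}\Bigr)^{l+1}\psi_i(z)\in\mathcal R,
$$
because $i+1$ divides $D$ whenever $wi\le N$. Differentiating (\ref{G}) $\nu$ times at $t=0$ inserts into the integrals the factor $(\Lambda_j+\log(1-vz^w))^\nu$ or $(\Lambda_S+\log v)^\nu$. This proves the first assertion. By Leibniz's rule $D^{\mu+a+b}\partial_t^\mu F(0,z)\in\mathcal R$, which gives the second.
\end{proof}

\section{Bounds for the products}

Put $K=C(4J)^J$. Since $4J\le2^h$,
\begin{equation}\label{K}
6K\eta/C\le2^{3+2h^2-h^3}\le2^{-h^2}.
\end{equation}

\begin{lemma}\label{l3}
We have $0<\rho<1$. For $|u|\le r^w$ and $|z|\le r$,
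$$
|E(u,z)|\le\exp(Cr^w+3K\eta^2),\qquad |V(z)|\le e^{3K}.
$$
\end{lemma}

\begin{proof}
The sum $\sum_ic_ii^k=C\sum_{i=1}^J(-1)^{i-1}\binom Jii^{k-1}$ equals $C$ for $k=1$, vanishes for $2\le k\le J$, and is at most $C2^JJ^k$ in absolute value. Hence $\varphi(y)=\log T(y)-Cy$ satisfies
$$
|\varphi(y)|\le C2^J\sum_{k>J}(J|y|)^k\le C(2J|y|)^J\qquad\text{for }J|y|\le1/2.
$$
By (\ref{r}), both $|\varphi(uz^i)|$ and $|\varphi(2uz^i)|$ are at most $K\eta^24^{-i}$ for $i\ge0$. In particular $\log T(-\eta)\le-C\eta+K\eta^2<0$ by (\ref{K}), so $0<\rho<1$.

The linear terms cancel in $\log R$, which leaves
$$
\log R(u,z)=-2^L\varphi(uz^L)+\sum_{i=1}^L2^{i-1}\bigl(2\varphi(uz^i)-\varphi(2uz^i)\bigr).
$$
Thus $|\log R|\le K\eta^2\bigl(2^{-L}+\frac32\sum_{i\ge1}2^{-i}\bigr)\le2K\eta^2$. The bound for $E$ follows, and $|V(z)|\le(3+J)e^{2K}\le e^{3K}$.
\end{proof}

\begin{lemma}\label{l4}
For $|t|\le1/2$ and $|z|\le r$ we have $|G(t,z)|\le n^{O(1)}e^{n/(4h^2)}$.
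\end{lemma}

\begin{proof}
In (\ref{G}) the exponents of $E$ are at most $n/C$ and those of $V$ are at most $\eta n/C$. By Lemma \ref{l3} and (\ref{K}), these powers contribute to each term at most
$$
\exp\bigl(n(r^w+6K\eta/C)\bigr)\le\exp(2^{1-h^2}n)\le e^{n/(4h^2)}.
$$
The remaining factors contribute $n^{O(1)}$, since $\Lambda_j(z)=O(\log n)$ and $\int_0^1|v^t|\,dv\le2$.
\end{proof}

\section{Differential properties of the integrals $I_j(t,z)$}

In this section we expand in $t$ and regard our functions as elements of $\mathbb K[[z]]$, where $\mathbb K=\mathbb Q[t]/(t^h)$. We say that such a series, depending on $n$, has \emph{level} $\nu$ if it is the first coordinate of a vector $\mathbf X\in\mathbb K[[z]]^d$ satisfying
\begin{equation}\label{ode}
\Delta(z)\,z\mathbf X'=\mathcal N(z)\mathbf X,\qquad \Delta\in1+z\mathbb Q[z],\quad \mathcal N\in\operatorname{Mat}_d(\mathbb K[z]),
\end{equation}
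with the following properties:

$(i)$ $d=O(\log^\nu n)$, and $\Delta$ and $\mathcal N$ have degree $O(\log^3n)$;

$(ii)$ the rational numbers occurring in $\Delta$, $\mathcal N$ and $\mathbf X(0)$, written over a common denominator, have $O(\log^3n)$ digits;

$(iii)$ the eigenvalues of $\mathcal N$ at $z=t=0$ are real and non-positive.

\noindent
The last condition will ensure that $\mathbf X(0)$ determines all the coefficients of $\mathbf X$.

\begin{lemma}\label{l5}
$1)$ If two series have levels $\nu$ and $\nu'$, then their sum has level $\max(\nu,\nu')$ and their product has level $\nu+\nu'$.

$2)$ The series $e^{t\Lambda_j}$, $V^{\eta n_j/C}$ and $1/(1-2z)$, and rational constants with $O(\log n)$ digits, have level $0$.
\end{lemma}

\begin{proof}
$1)$ Use the denominator $\Delta_1\Delta_2$. For the sum, take the direct sum of the two systems and replace the first coordinate by the sum of the two first coordinates. For the product, take $\mathbf X_1\otimes\mathbf X_2$, whose matrix is $\Delta_2\mathcal N_1\otimes1+1\otimes\Delta_1\mathcal N_2$. At $z=t=0$ the new eigenvalues are the old ones in the first case and their pairwise sums in the second. Properties $(i)$ and $(ii)$ are immediate.

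$2)$ The binary expansion of $\rho$ is eventually periodic, so $1-2z+[\rho](z)$ is a quotient of two polynomials in $1+z\mathbb Z[z]$ that do not depend on $n$. Hence each series in question has the form $f=c\exp(\kappa z^{w+L})\prod P_i^{m_i}$, with $O(\log n)$ polynomials $P_i\in1+z\mathbb Z[z]$ of degree $O(\log n)$ and with bounded coefficients. As $2^L=n^{O(1)}$, the quantities $c\in\mathbb Q$, $\kappa\in\mathbb Z$ and $m_i\in\mathbb Z+\mathbb Zt$ have $O(\log n)$ digits. Logarithmic differentiation gives (\ref{ode}) with $d=1$, $\Delta=\prod P_i$ and $\mathcal N(0)=0$.
\end{proof}

\begin{lemma}\label{l6}
Each of the integrals $I_j$, $0\le j\le S$, has level $1$.
\end{lemma}

\begin{proof}
Write $I_j=\int_0^1\Phi\,v^\tau dv$, where $\tau=0$ for $j<S$ and $\tau=t$ for $j=S$. By the definition of $E$,
$$
\Phi(v,z)=\exp(-m_0x_0v)\prod_{s\ge1}(1-x_sv)^{m_s},\qquad x_s=\beta_sz^{e_s}.
$$
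There are $O(\log n)$ factors, not necessarily distinct. The $\beta_s$ are non-zero integers with $|\beta_s|\le2J$ and $\beta_0=1$, we have $w\le e_s\le e_0=w+L$, and the $m_s\in\mathbb Z+\mathbb Zt$ have $O(\log n)$ digits. Let $\lambda>0$ be the exponent of $E$ in $I_j$. At $t=0$, the sum of the $m_s$ with $e_s=w+i$ equals $\lambda\sum c_l$ for $i=0$ and $2^{i-1}\lambda\sum c_l$ for $1\le i<L$. Since $\sum c_l=C(1+\frac12+\cdots+\frac1J)$, we get
\begin{equation}\label{pos}
\sum_{s:\,e_s=e}m_s>0\qquad\text{for } t=0 \text{ and } w\le e<e_0.
\end{equation}

Put $g_0=x_0v$ and $g_s=x_sv/(1-x_sv)$ for $s\ge1$. Then
$$
v\partial_v\Phi=-\Phi\sum_{s\ge0}m_sg_s,\qquad z\partial_z\Phi=-\Phi\sum_{s\ge0}e_sm_sg_s,\qquad z\partial_zg_s=e_s\,v\partial_vg_s,
$$
and therefore
$$
z\partial_z(\Phi g_s)=e_s\,v\partial_v(\Phi g_s)+\Phi\sum_{s'}(e_s-e_{s'})m_{s'}\,g_sg_{s'}.
$$
Let $Z_s=\int_0^1\Phi g_sv^\tau dv$ and $\Psi=\Phi(1,z)$. After an integration by parts we obtain
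\begin{align*}
zI_j'&=-\sum_se_sm_sZ_s,\qquad\qquad z\Psi'=-\Psi\sum_se_sm_sg_s(1,z),\\
zZ_s'&=e_sg_s(1,z)\Psi-e_s(1+\tau)Z_s+\sum_{s'}(e_s-e_{s'})m_{s'}\int_0^1\Phi\,g_sg_{s'}v^\tau dv.
\end{align*}
Only products $g_sg_{s'}$ with $e_s\ne e_{s'}$ occur. Suppose that $e_s>e_{s'}$, so that $s'\ge1$, and put $\omega=x_s/x_{s'}$, a monomial divisible by $z$. Then
\begin{equation}\label{pf}
g_sg_{s'}=\frac{\omega g_{s'}-g_s}{1-\omega}\quad\text{if }s\ge1,\qquad g_sg_{s'}=\omega g_{s'}-g_s\quad\text{if }s=0.
\end{equation}
Hence the vector $\mathbf X=(I_j,(Z_s)_s,\Psi)$ satisfies a system (\ref{ode}) of dimension $O(\log n)$, in which $\Delta$ is the product of all the binomials $1-x_s$ and $1-\omega$. There are $O(\log^2n)$ of these. Each has degree $O(\log n)$ and bounded coefficients with denominators dividing $(2J)!$. Also $\mathbf X(0)=((1+\tau)^{-1},0,\ldots,0,1)$. This proves $(i)$ and $(ii)$.

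Order the $Z_s$ by increasing $e_s$. At $z=0$ we have $\omega=0$, so the right-hand sides in (\ref{pf}) contribute only $-Z_s$, where $s$ is the index with the larger $e_s$. Thus $\mathcal N(0)$ is upper triangular. At $t=0$ its diagonal entries are $0$ for $I_j$ and $\Psi$, and
$$
-e_s-\sum_{s':\,e_{s'}<e_s}(e_s-e_{s'})m_{s'}
$$
for $Z_s$. The latter are negative by (\ref{pos}), which proves $(iii)$.
\end{proof}

\section{Asymptotics of the remainder}

\begin{lemma}\label{l7}
For $1\le\mu\le h$ we have
\begin{gather}
\sum_{k>N}|f_{\mu,k}|\,2^{-k}=O\bigl(e^{-n-n/(3h)}\bigr),\label{tail}\\
\alpha_\mu-\partial_t^\mu F(0,1/2)=\bigl((-1)^\mu a+b\bigr)e^{-n}\log^\mu n+O\bigl(e^{-n}\log^{\mu-1}n\bigr).\label{inc}
\end{gather}
\end{lemma}

\begin{proof}
Since $a+b\le h$, Lemma \ref{l4} and Cauchy's inequalities give $|f_{\mu,k}|\le n^{O(1)}e^{n/(4h)}r^{-k}$ for all $k$. Now (\ref{tail}) follows from
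$$
(2r)^{-N}\le e^{-(1-1/h)(1+2/h)n}\le e^{-n-2n/(3h)}.
$$

By Lemma \ref{l1}, $G(t,1/2)=\Gamma(1+t)-U(t)$ with $U(t)=\int_n^\infty e^{-x}x^t\,dx$. For fixed $\nu\ge0$,
\begin{equation}\label{U}
U^{(\nu)}(0)=e^{-n}\int_0^\infty e^{-x}\log^\nu(n+x)\,dx=e^{-n}\log^\nu n\,\bigl(1+O(1/n)\bigr).
\end{equation}
Denote the function (\ref{gen}) by $A(t)$. Then
$$
A(t)-F(t,1/2)=a\,U(-t)\frac{A(t)}{\Gamma(1-t)}+b\,U(t)\frac{A(t)}{\Gamma(1+t)}+\cdots,
$$
where each omitted term contains at least two factors $U(\pm t)$. By (\ref{U}), the omitted terms contribute $O(e^{-2n}\log^\mu n)$ to the $\mu$-th derivative at $t=0$. Both quotients equal $1$ at $t=0$ and do not depend on $n$, so Leibniz's rule and (\ref{U}) give (\ref{inc}).
\end{proof}

\section{Proof of Theorem 1}

The numbers $p_{n,\mu}$ are integers by Lemma \ref{l2}. Since $a\ne b$, we have $(-1)^\mu a+b\ne0$, and (\ref{main}) follows from Lemma \ref{l7}.

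Clearly $q_n\ge2^N\ge e^n$. For large $n$ we have $N\le3n$ and $\log\lfloor N/L\rfloor!\le(N/L)\log n\le N/w$. The prime number theorem gives $\log D\le1.1N/w$. Therefore
$$
\log q_n\le\Bigl(1+\frac2h\Bigr)n+1+\frac{3(1+1.1h)}{h^3}\,n\le\Bigl(1+\frac3h\Bigr)n,
$$
because $3(1+1.1h)<h^2$ for $h\ge6$. This proves (\ref{size}).

By Lemmas \ref{l5} and \ref{l6}, $G(t,z)$ has level $1$, and so does $G(-t,z)$. Hence $F/(1-2z)$ has level $a+b$. In the corresponding system (\ref{ode}) write $\Delta=\sum\Delta_iz^i$, $\mathcal N=\sum\mathcal N_iz^i$ and $\mathbf X=\sum\mathbf y_k(2z)^k$. Comparing coefficients, we find
$$
(k-\mathcal N_0)\mathbf y_k=\sum_{i\ge1}2^{-i}\bigl(\mathcal N_i-(k-i)\Delta_i\bigr)\mathbf y_{k-i}.
$$
The first coordinate of $\mathbf y_N$ is $\sum_{\mu<h}(p_{n,\mu}/q_n)\,t^\mu/\mu!$. Identifying $\mathbb K$ with $\mathbb Q^h$ by means of the basis $t^\mu/\mu!$, we obtain (\ref{rec}), and the stated sizes follow from $(i)$ and $(ii)$. The resulting matrix $A_0$ is block triangular, with diagonal blocks $\mathcal N_0|_{t=0}$. By $(iii)$, $k-A_0$ is invertible for $k\ge1$. This completes the proof. \qed

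\begin{proof}[Proof of Corollary \ref{c1}]
For each $h$ choose a multiple $n$ of $M(h)$ so large that (\ref{size}) holds, that the data of (\ref{rec}) occupy at most $(\log n)^{2a+2b+7}$ digits, and that
$$
e^{-n}\le|\alpha_\mu-p_{n,\mu}/q_n|\le e^{-(1-1/h)n}\qquad(1\le\mu\le h-a-b).
$$
These errors lie between $q_n^{-1}$ and $q_n^{-(h-1)/(h+3)}$. Now let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Expanding $\log\Gamma(1+t)$ shows that $\xi_i=P_i(\Gamma'(1),\ldots,\Gamma^{(\nu)}(1))$ for some $\nu$ and some polynomials $P_i$ with rational coefficients. Let $d\ge1$ bound their degrees and let $c$ be a common denominator of their coefficients. Take $h>\max(6,d(\nu+1),3/\varepsilon)$, and replace $\partial_t^\mu F(0,z)$ by the series
$$
P_i\bigl(\partial_tG(0,z),\ldots,\partial_t^\nu G(0,z)\bigr).
$$
Truncate this series at $z^N$ and put $z=1/2$. By Lemma \ref{l2}, the result is a fraction with denominator $cq_n$. The proof of (\ref{tail}) applies because $d\le h$, so by (\ref{U}) this fraction equals $\xi_i+O(e^{-n}\log^\nu n)$. In view of (\ref{size}), the error is less than $(cq_n)^{-1+\varepsilon}$ for large $n$.

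Writing the system for $G$ over $\mathbb Q$ as above shows that each $\partial_t^lG(0,z)$, $l\le\nu$, has level $1$. By Lemma \ref{l5}, our $m$ series divided by $1-2z$ have level $d$, and the direct sum of their systems yields a short recurrence.
\end{proof}

\end{document}
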